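\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ali}{\textup{\textsc{Alice}}}
\newcommand{\bob}{\textup{\textsc{Bob}}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\BM}{\mathsf{BM}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\GB}{\mathbf{Game}_{\mathrm B}}
\newcommand{\Ult}{\mathbf{Ult}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cat}{{}^\smallfrown}

\begin{document}
\title[Universality of the Banach--Mazur game]{Natural and strategic universality of the Banach--Mazur game}
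\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duzi, Szeptycki and Tholen embedded every infinite game into a Banach--Mazur game, naturally with respect to locally surjective morphisms. The second player wins all of their Banach--Mazur games, whoever wins the embedded game. We remove the restriction on morphisms and keep track of the winner. Every game embeds into the Banach--Mazur game of a $T_0$-space, naturally with respect to all morphisms, in such a way that winning strategies extend and the two games have the same winner, if any. The same embeddings do this for all finite products of games, and for infinite products up to any prescribed size. Full naturality is impossible with open maps. For ultrametric spaces we obtain naturality for all epimorphisms, and we characterize the categories of epimorphisms over which the winner can be retained as well. Finally, a finitely branching game can be translated move by move to and from a Banach--Mazur game only if it is determined.
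\end{abstract}
\maketitle

{\sc Keywords:} infinite game, game category, Banach--Mazur game, multiboard game, natural embedding, Baire space, mutual stationarity.

{\sc Subject Classification:} 91A44, 18B99; 03E05, 54E52.

\section{Introduction}

Consider games of perfect information and of length $\omega$ between two players, $\ali$ and $\bob$. When all such games are represented inside games of one special kind, one would like the representation to respect the maps between games and to remember who wins. We study these two demands for the following kind of game. Throughout, a player \emph{wins} a game if that player has a winning strategy in it.

\begin{ex}[Banach--Mazur game]
In the game $\BM X$ over a non-empty space $X$, the players take turns choosing the terms of a decreasing sequence of non-empty open sets, with $\ali$ moving first. A run goes to $\bob$ exactly when its terms have a common point. By Oxtoby's theorem \cite{Ox}, $\ali$ wins $\BM X$ precisely when $X$ is not a Baire space.
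\end{ex}

Duzi, Szeptycki and Tholen \cite{DST} introduced the category $\GB$ of games and $\B$-morphisms, that is, maps of game trees which preserve $\bob$'s winning runs. Direct images make $\BM$ a functor from spaces and open maps to $\GB$. Generalizing a construction of Krom \cite{Kr}, they proved:

\begin{thm}[\cite{DST}, Theorems 5.1 and 5.4]\label{T:DST}
Each game $G$ embeds into $\BM(\tilde\K G)$ for an ultrametric space $\tilde\K G$. On the category of games and locally surjective $\B$-morphisms, $\tilde\K$ is a functor and the embeddings are natural.
\end{thm}

Naturality is obtained here only for a narrow class of morphisms. Moreover, the isolated points of $\tilde\K G$ are dense, so $\bob$ wins $\BM(\tilde\K G)$ regardless of $G$. (The sequel \cite{DST2} treats a different form of universality, that of a Fra\"iss\'e limit of finite games.) We remove both limitations.

Call an embedding $e\colon G\to H$ \emph{strategic} if the image of every winning strategy in $G$ extends to a winning strategy of the same player in $H$, and a player who wins $H$ also wins $G$. We want this property to persist under products. The product $\prod_iG_i$ in $\GB$ is the multiboard game, in which all the $G_i$ are played at once and $\bob$ must win on every board. Its winner is not determined by the winners of the factors: $\ali$ may win the product of two undetermined games. For an infinite cardinal $\lambda$, call a family of games \emph{$\lambda$-admissible} if it is finite, or if it has at most $\lambda$ members, each with at most $\lambda$ moments. Every family is $\lambda$-admissible for all large $\lambda$.

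Let $\Pos$ be the category of Alexandrov $T_0$-spaces and all continuous maps. Here $\BM$ is a functor, acting by the least open set that contains the direct image. Our main result is the following.

\begin{thm}\label{T:pos}
For every infinite cardinal $\lambda$ there are a functor $\K\colon\GB\to\Pos$ and embeddings $\eta_G\colon G\to\BM(\K G)$, natural with respect to all $\B$-morphisms, such that the induced embedding
\begin{equation}\label{E:prod}
\textstyle\prod_{i\in I}G_i\longrightarrow\BM\bigl(\prod_{i\in I}\K G_i\bigr)
\end{equation}
is strategic for every $\lambda$-admissible family. In particular, every $\eta_G$ is strategic.
\end{thm}

For the metric version, let $\Ult$ be the category of ultrametric spaces of diameter at most $1$ and submetries, which are certain $1$-Lipschitz open surjections. Products of such spaces carry the supremum metric. Call a subcategory of $\GB$ \emph{monotone} if, for every family $G_i\to H_i$ of its morphisms, $\bob$ wins $\prod_iH_i$ whenever he wins $\prod_iG_i$, and $\ali$ wins $\prod_iG_i$ whenever she wins $\prod_iH_i$.

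\begin{thm}\label{T:ult}
Let $\C$ be a subcategory of $\GB$ which contains all isomorphisms and whose morphisms are surjective. The following are equivalent.
\begin{itemize}
\item[(i)] $\C$ is monotone.
\item[(ii)] For every infinite $\lambda$ there are a functor $\K\colon\C\to\Ult$ and natural embeddings $G\to\BM(\K G)$ which induce a strategic embedding \eqref{E:prod} for every $\lambda$-admissible family.
\end{itemize}
These conditions hold for the category of all locally surjective $\B$-morphisms.
\end{thm}

If the winner is disregarded, the only obstruction to naturality is a cancellation law.

\begin{thm}\label{T:range}
\begin{itemize}
\item[(a)] Theorem \ref{T:DST} holds, for a different functor with values in $\Ult$, over the category of all surjective $\B$-morphisms, that is, of all epimorphisms of $\GB$.
\item[(b)] A small subcategory $\C$ of $\GB$ has natural embeddings $G\to\BM(\K G)$, for some functor $\K$ into spaces and open surjections, if and only if every morphism of $\C$ is epic in $\C$. In that case $\K$ can be taken with values in $\Ult$.
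\item[(c)] No functor $\K$ from $\GB$ into spaces and open maps admits natural embeddings $G\to\BM(\K G)$.
\end{itemize}
\end{thm}

A subset of a $T_1$-space which has a least open superset is itself open. So (c) shows that Theorem \ref{T:pos} has no analogue for $T_1$-spaces.

Section \ref{S:prelim} collects some elementary facts, and Section \ref{S:range} proves Theorem \ref{T:range}. Section \ref{S:winner} contains the main construction. It builds on the use of stationary sets to produce Baire spaces with a non-Baire product, due to Cohen \cite{Co} and to Fleissner and Kunen \cite{FK}. Its order-theoretic variant is modelled on the club-shooting posets of \cite{BHK}. To handle games of all sizes at once we use the mutual stationarity theorem of Foreman and Magidor \cite{FM}.

In Section \ref{S:main} we deduce Theorems \ref{T:pos} and \ref{T:ult}. We also show that, for the powers of a single game, one ultrametric space works with no bound on the number of boards (Theorem \ref{T:powers}). Our spaces are defined in terms of who wins which products. Section \ref{S:limits} shows that one cannot hope for a move-by-move translation instead.

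\medskip
We work in ZFC with global choice. Games, spaces and index sets are non-empty; the empty game can always be sent to the empty space. We write $|t|$, $t\res n$ and $t\cat x$ for length, truncation and extension of a sequence $t$. Distinct $\omega$-sequences have distance $1/(n+1)$, where $n$ is the first place at which they differ.

\section{Games, spaces and embeddings}\label{S:prelim}

We use the language of \cite{DST}. A \emph{game} $G=(T,A)$ consists of a tree $T$ of finite sequences without maximal elements, called \emph{moments}, and a subset $A$ of the set $\Run(T)$ of its infinite branches, called \emph{runs}. $\ali$ moves at the moments of even length and wins the runs in $A$. Strategies are regarded as subtrees.

A \emph{$\B$-morphism} is a map of trees which preserves length and truncation and sends runs won by $\bob$ to runs won by $\bob$. We use the same letter for the induced map on runs. An \emph{embedding} is an injective $\B$-morphism which also preserves the runs won by $\ali$. A morphism $f$ is \emph{locally surjective} if it maps the immediate successors of each moment $t$ onto those of $f(t)$. Such a morphism is surjective.

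The moments of $\prod_iG_i$ are the tuples of moments of equal length. Clearly $\bob$ wins $\prod_iG_i$ if and only if he wins each $G_i$, and $\ali$ wins it whenever she wins the product of a subfamily.

The next notion is a history-dependent form of the translations used for selection games, for instance in \cite{CH}.

\begin{defn}
A \emph{translation from $G$ to $H$} is a rule which builds a run of each game as follows, with access to all earlier moves. In each inning it converts a move of $\ali$ in $H$ into a move of $\ali$ in $G$, and then converts any reply of $\bob$ in $G$ into a reply in $H$. Whenever $\bob$ wins the resulting run of $G$, he must win the resulting run of $H$.
\end{defn}

\begin{lemma}\label{L:trans}
If there is a translation from $G$ to $H$, then $\bob$ wins $H$ if he wins $G$, and $\ali$ wins $G$ if she wins $H$. There are translations
\begin{itemize}
\item[(a)] from $\prod_iG_i$ to $\prod_iH_i$, given locally surjective $\B$-morphisms $f_i\colon G_i\to H_i$;
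\item[(b)] from $\BM X$ to $\BM Y$, given a continuous open surjection $f\colon X\to Y$.
\end{itemize}
\end{lemma}
\begin{proof}
For the first assertion, compose the winning strategy with the translation. For (a), lift $\ali$'s move on board $i$ along $f_i$, and apply $f_i$ to the reply. For (b), convert $\ali$'s move $U$ into $V\cap f^{-1}[U]$, where $V$ is $\bob$'s previous move in $X$ (initially $V=X$), and convert his reply into its image.
\end{proof}

A \emph{submetry} $f$ maps each closed ball about a point $x$ onto the closed ball of the same radius about $f(x)$. Products of submetries are submetries.

We identify Alexandrov $T_0$-spaces with posets, the open sets being the up-sets, so that continuous means order-preserving. Products in $\Pos$ are ordered coordinatewise and thus carry the box topology. A morphism $f$ of $\Pos$ acts on moves by $U\mapsto\up f[U]$. This defines a functor $\BM\colon\Pos\to\GB$, which agrees with that of \cite{DST} on open maps.

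A \emph{scheme} for $G=(T,A)$ in a space $X$ consists of non-empty open sets $U(t)$, $t\in T$, which decrease along runs, are distinct for distinct moments of equal length, and satisfy
\[
\textstyle\bigcap_nU(R\res n)=\emptyset\iff R\in A\qquad(R\in\Run(T)).
\]
It defines the embedding $t\mapsto(U(t\res1),\dots,U(t))$ of $G$ into $\BM X$. Given schemes $U_i$ for $G_i$ in $X_i$, the sets $\prod_iU_i(t_i)$ form a scheme for $\prod_iG_i$ in $\prod_iX_i$ as soon as they are open, which they will be in all our constructions. This is the induced embedding \eqref{E:prod}.

\begin{defn}
A space $X$ \emph{matches} a game $G$ if the following hold.
\begin{itemize}
\item[(M1)] If $\bob$ wins $G$, then he wins $\BM X$.
\item[(M2)] If $\ali$ wins $G$, then she wins $\BM W$ for every non-empty open $W\subseteq X$.
\item[(M3)] If $G$ is undetermined, then so is $\BM X$.
\end{itemize}
\end{defn}

\begin{lemma}\label{L:match}
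Suppose that $Z$ matches $G$ and that $X$ has a dense open subspace which is a topological sum of copies of $Z$. Then every embedding $e\colon G\to\BM X$ is strategic.
\end{lemma}
\begin{proof}
We first check that $X$ matches $G$. Every non-empty open set meets a copy of $Z$, so either player can move the play into a copy. This gives (M1) and (M2). A winning strategy of $\bob$ in $X$ restricts to any copy. Given a winning strategy of $\ali$ in $X$, answer its first move by a subset of a copy; the rest of the strategy wins in that copy. This gives (M3).

The three cases in (M1)--(M3) are exhaustive and exclusive, so a player who wins $\BM X$ wins $G$. Now let $\sigma$ be a winning strategy in $G$. Its owner follows $e[\sigma]$ as long as the opponent stays in the image of $e$. If this goes on forever, the run is the image of a run of $\sigma$ and is won. If the opponent leaves the image by playing $W$, the owner starts a fresh winning strategy inside $W$, as provided by (M1) or (M2).
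\end{proof}

\section{The range of naturality}\label{S:range}

For a game $G=(T,A)$ and a new symbol $*$, let $T^+$ consist of the moments of $T$ followed by finitely many copies of $*$. Put
\[
E(G)=\Run(T^+)\setminus A,\qquad [t]=\{R\in E(G):R\text{ extends }t\}\quad(t\in T).
\]
This is the space $\tilde\K G$ of \cite{DST}, except that both players may quit. An isomorphism $h$ of games induces an isometry $E(h)$.

Our idea is to use all quotients of $G$ at once, as in a right Kan extension. Fix a set $Q(G)$ of surjective $\B$-morphisms $q\colon G\to G_q$, containing the identity, such that every surjective $\B$-morphism with domain $G$ equals $hq$ for a unique $q\in Q(G)$ and a unique isomorphism $h$. Put
\[
L(G)=\prod_{q\in Q(G)}E(G_q),\qquad U_G(t)=\prod_{q\in Q(G)}[q(t)].
\]

\begin{prop}\label{P:L}
$L$ extends to a functor from games and surjective $\B$-morphisms to $\Ult$, and the $U_G$ are schemes which define natural embeddings. In every product $\prod_iL(G_i)$, the sets $\prod_iU_{G_i}(t_i)$ with all $|t_i|$ equal are open, and the isolated points are dense.
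\end{prop}
\begin{proof}
Consider any product of spaces $E(H)$. Prescribing the first $n$ entries of all coordinates of a point gives an open set, and these sets form a base. Continuing every coordinate by $*$ gives a point of such a set which is determined by its first $n+1$ entries, and so is isolated. This proves the last sentence.

The set $\bigcap_nU_G(R\res n)$ is non-empty exactly when $\bob$ wins $q(R)$ for all $q\in Q(G)$. The $q$ are $\B$-morphisms and include the identity, so this means $R\notin A$. The identity coordinate also separates distinct moments of equal length. Thus $U_G$ is a scheme.

Let $f\colon G\to H$ be surjective. For $p\in Q(H)$ write $pf=hq$ as above, and set
\[
Lf(x)_p=E(h)(x_q).
\]
The uniqueness of $h$ and $q$ makes $L$ a functor. The assignment $p\mapsto q$ is injective: if also $p'f=h'q$, then $p'=h'h^{-1}p$ because $f$ is surjective, whence $p'=p$. So $Lf$ is the projection onto a subproduct, followed by isometries of the factors. It is therefore a submetry, and
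\[
Lf[U_G(t)]=\prod_{p\in Q(H)}[pf(t)]=U_H(f(t)).
\]
This is naturality.
\end{proof}

\begin{lemma}\label{L:cancel}
Let $\K$ be a functor from a subcategory $\C$ of $\GB$ into spaces and open maps, with natural embeddings $\eta_G\colon G\to\BM(\K G)$. Let $f\colon G\to H$ and $g,g'\colon H\to H'$ in $\C$ satisfy $gf=g'f$. Then $g(s)=g'(s)$ for every non-empty moment $s$ such that $s\res1$ lies in the image of $f$. If $\K f$ is surjective, then $g=g'$.
\end{lemma}
\begin{proof}
The maps $\K g$ and $\K g'$ agree on the image of $\K f$. If $s\res 1=f(t)$, then by naturality the first move of $\eta_H(s)$ is the image under $\K f$ of the move of $\eta_G(t)$. So under either hypothesis all moves of $\eta_H(s)$ are contained in the image of $\K f$. By naturality again, $\eta_{H'}(g(s))=\eta_{H'}(g'(s))$, and $\eta_{H'}$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:range}]
Part (a) is Proposition \ref{P:L}. The necessity in (b) is Lemma \ref{L:cancel}. For sufficiency, repeat the construction of $L$ with $Q(G)$ the set of all morphisms of $\C$ with domain $G$, and with $Lf(x)_p=x_{pf}$. The assignment $p\mapsto pf$ is injective because $f$ is epic in $\C$.

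For (c), let $G$ have one run and let $H$ have two runs with the same first move, all three won by $\bob$. Take morphisms $f\colon G\to H$ and $k\colon H\to G$. Then $g=\mathrm{id}_H$ and $g'=fk$ contradict Lemma \ref{L:cancel}.
\end{proof}

\section{Spaces that record the winner}\label{S:winner}

Fix an infinite cardinal $\lambda$ and a monotone category $\C$ as in Theorem \ref{T:ult}. In this section isomorphic games are identified, so that everything we construct depends only on isomorphism types. We shall use the following theorem, in its usual form for elementary submodels.

\begin{thm}[\cite{FM}, Theorem 7]\label{T:FM}
Let $\Theta$ be a set of uncountable regular cardinals. For $\theta\in\Theta$ let $S_\theta\subseteq\theta$ be a stationary set of ordinals of cofinality $\omega$. For every sufficiently large regular $\chi$ and every $p\in H(\chi)$ there is $N\prec(H(\chi),\in)$ with $p\in N$ and $\sup(N\cap\theta)\in S_\theta$ for all $\theta\in\Theta\cap N$.
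\end{thm}

\subsection{Safe sets and good words}

A point of our space for $G$ will encode a list of games, including $G$, whose product $\ali$ does not win. In a product of such spaces she will be able to force the lists to agree. Labels serve to count repetitions in a list.

A \emph{level} is a cardinal $\nu\ge\lambda$, and the level of $G=(T,A)$ is $\nu(G)=\max(\lambda,|T|)$. A \emph{label} is a sequence in $\lambda^+$ whose length is a countable ordinal. There are at most $2^\lambda$ labels.

\begin{defn}
A set $w$ of pairs $(H,r)$, with $H$ a game and $r$ a label, is \emph{safe} if $\ali$ does not win $\prod_jH_j$ for any family $(H_j,r_j)_{j\in J}$ in $w$ with pairwise distinct labels. We put $w|\nu=\{(H,r)\in w:\nu(H)\le\nu\}$.
\end{defn}

The empty set is safe, and so is every subset of a safe set. Let $W_\nu$ be the set of safe $w$ with $w=w|\nu$. Choose regular cardinals $\theta_\nu>2^\lambda+|W_\nu|$, strictly increasing in $\nu$. A stationary subset of $\theta_\nu$ splits into $\theta_\nu$ stationary sets \cite[Theorem 8.10]{Je}. So we can choose maps
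\[
c_\nu\colon\{\delta<\theta_\nu:\operatorname{cf}\delta=\omega\}\longrightarrow W_\nu
\]
such that $c_\nu^{-1}(w)$ is stationary for every $w\in W_\nu$.

\begin{defn}
A \emph{track of level $\mu$} is a sequence $x$ in $\theta_\mu$ of countable length. It \emph{reads} the level $\mu$, and every level $\nu$ such that $\theta_\nu$ is an entry of $x$. Put
\[
\delta_\nu(x)=\sup(\theta_\nu\cap\operatorname{ran}x).
\]
The track \emph{displays} a safe set $w$ if, for every level $\nu$ that it reads, $c_\nu(\delta_\nu(x))$ is defined and equals $w|\nu$.
\end{defn}

Let $F(G)$ be the set of games $H$ such that there is a morphism $G\to H$ in $\C$ and $\bob$ does not win $H$. These satisfy $\nu(H)\le\nu(G)$. If $\bob$ wins $G$, then $F(G)=\emptyset$ by monotonicity. Otherwise $G\in F(G)$.

\begin{defn}
A \emph{letter} for $G$ is a tuple $(a,(\beta_H)_{H\in F(G)})$ with $a<\lambda^+$ and $\beta_H<\theta_{\nu(H)}$, where $\beta_H=0$ for all but countably many $H$. A \emph{word} is a sequence of letters of countable length. It thus consists of a label $r$ and of tracks $x_H$ of level $\nu(H)$, for $H\in F(G)$. A word of non-zero limit length is \emph{good} if each $x_H$ is eventually $0$ or displays some safe set containing $(H,r)$.

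Let $Z(G)$ be the ultrametric space of good words of length $\omega$. Let $Z^\sharp(G)$ be the poset, ordered by extension, of the words all of whose initial segments of non-zero limit length, proper or not, are good.
\end{defn}

The empty word is the least element of $Z^\sharp(G)$.

\begin{lemma}\label{L:Z}
$Z$ extends to a functor $\C\to\Ult$.
\end{lemma}
\begin{proof}
A morphism $G\to G'$ gives $F(G')\subseteq F(G)$. Let it act by deleting the tracks indexed outside $F(G')$. This is functorial and $1$-Lipschitz. Suppose that $z'\in Z(G')$ agrees in its first $n$ letters with the image of $z\in Z(G)$. Add to $z'$ the deleted tracks of $z$, with all entries after the first $n$ replaced by $0$. The result is a good word which maps to $z'$ and agrees with $z$ in its first $n$ letters. So the map is a submetry.
\end{proof}

\subsection{Playing with words}

Our goal is the following.

\begin{prop}\label{P:match}
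For every $\lambda$-admissible family $(G_i)_{i\in I}$, both $\prod_iZ(G_i)$ and $\prod_iZ^\sharp(G_i)$ match $\prod_iG_i$.
\end{prop}

Fix such a family. Note that $|I|\le\lambda$ and that the levels $\nu(G_i)$ take only finitely many values. Let $X$ be either of the two products. In the first case a \emph{node} is an $I$-tuple of finite words of a common length, the $i$th being a word for $G_i$. In the second case a node is any element of $X$. Appending one arbitrary letter on each board to a node yields a node. The sets $X_s$ of points extending a node $s$ are non-empty and form a base of $X$.

In the \emph{word game from $s$} the players alternately extend the current node, starting from $s$, and each move must lengthen every word. $\ali$ moves first. $\bob$ wins the run if the limit word on every board is good. This happens exactly when the corresponding basic open sets have a common point.

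Every non-empty open subset of $X_{s'}$ contains $X_{s''}$ for some legal move $s''$ from $s'$. Hence there are translations in both directions between the word game from $s$ and $\BM X_s$, and the same player, if any, wins both.

\begin{lemma}\label{L:alice}
If $\ali$ wins $\prod_iG_i$, then she wins the word game from every node.
\end{lemma}
\begin{proof}
Let $J$ be the set of $i$ such that $\bob$ does not win $G_i$. Then $J\ne\emptyset$, and $\ali$ wins $\prod_{i\in J}G_i$: she imagines that $\bob$ follows winning strategies on the other boards. For $i\in J$ put $\nu_i=\nu(G_i)$, and let $x_i$ be the track with index $G_i$ on board $i$.

In her first move $\ali$ appends to the labels pairwise distinct elements of $\lambda^+$ which occur in none of them so far. After this any two labels differ at a place where both are defined. So the limit labels $r_i$ will be distinct.

In each later move she does the following for each of the finitely many $\nu\in\{\nu_j:j\in J\}$. She picks a non-zero $\beta<\theta_\nu$ above all current entries of the $x_i$, $i\in J$, that lie below $\theta_\nu$; there are at most $\lambda$ of these. She appends $\beta$ to every $x_i$ with $\nu_i\ge\nu$, and then $\theta_\nu$ to every $x_i$ with $\nu_i>\nu$. All other entries of these two letters are $0$, on every board.

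In the limit no $x_i$ is eventually $0$. Moreover, if $\nu_j\le\nu_i$, then $x_i$ reads $\nu_j$, and $\delta_{\nu_j}(x_i)=\delta_{\nu_j}(x_j)$, both being the supremum of the ordinals $\beta$ picked for $\nu_j$.

Suppose that all limit words are good. Then each $x_j$ displays a safe set $w_j$ containing $(G_j,r_j)$. Choose $i\in J$ with $\nu_i$ largest. For every $j\in J$,
\[
(G_j,r_j)\in w_j|\nu_j=c_{\nu_j}(\delta_{\nu_j}(x_j))=c_{\nu_j}(\delta_{\nu_j}(x_i))=w_i|\nu_j .
\]
Since $\ali$ wins $\prod_{j\in J}G_j$, this contradicts the safety of $w_i$.
\end{proof}

In the next lemma the set to be displayed may depend on the labels, which themselves depend on the run. We break this circle with a standard homogenization of trees by closed games, as in \cite{RS}.

\begin{lemma}\label{L:counter}
Let $\sigma$ be a strategy of either player in the word game from some node, and let a safe set $w(\bar r)$ be given for each $I$-tuple $\bar r$ of labels. Then there is a run following $\sigma$, with limit labels $\bar r$, in which every limit track either is identically $0$, or displays $w(\bar r)$ and is not eventually $0$.
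\end{lemma}
\begin{proof}
\emph{Step 1: a tree of runs.} Call a track of a node \emph{active} if it has a non-zero entry. Call a level active if it equals $\lambda$ or is read by an active track. Each board has countably many active tracks. So only countably many levels are active if $I$ is finite. If $I$ is infinite, then all tracks have level $\lambda$, and only $\lambda$ is active.

The opponent of $\sigma$ will make only moves of the following form. For an active level $\nu$ and some $\beta<\theta_\nu$, one letter is appended on each board. It has the entry $\beta$ on all active tracks of level at least $\nu$, and $0$ everywhere else. The level $\nu$ is selected by a fixed bookkeeping rule, depending only on the play so far, which ensures that every level that becomes active is selected infinitely often.

The positions at which the opponent is to move are thus indexed by a tree $\mathcal T$ of finite sequences of ordinals. For $u\in\mathcal T$ let $s_u$ be the current node, $\rho_u$ its tuple of labels, and $\nu_u$ the selected level. The immediate successors of $u$ are the $u\cat\beta$ with $\beta<\theta_{\nu_u}$.

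\emph{Step 2: fixing the labels.} For a branch $b$ of $\mathcal T$ put $\rho(b)=(\rho_{b\res n})_{n<\omega}$. This takes at most $2^\lambda$ values. For each value $\rho$ consider the following auxiliary game, starting at the root of $\mathcal T$. At $u$, player I names some $\alpha<\theta_{\nu_u}$, and player II moves to some $u\cat\beta\in\mathcal T$ with $\beta\ge\alpha$. Player II wins the run if the resulting branch $b$ has $\rho(b)=\rho$. This condition is closed, so the game is determined \cite{GaSt}.

Suppose that I had a winning strategy for every $\rho$. We may regard each of them as a function of $u$. As $\theta_{\nu_u}$ is regular and exceeds $2^\lambda$, there is a branch $b$ which at each step lies above the values of all these strategies. It defeats the strategy for $\rho(b)$, a contradiction.

So II wins for some $\rho$. Let $\mathcal T'$ consist of the $u$ such that II wins that game from every initial segment of $u$, including $u$. For each $u\in\mathcal T'$ the set $\{\beta:u\cat\beta\in\mathcal T'\}$ is unbounded in $\theta_{\nu_u}$. All branches $b$ of $\mathcal T'$ have $\rho(b)=\rho$, and hence the same limit labels $\bar r$. Put $w=w(\bar r)$.

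\emph{Step 3: fixing the suprema.} Apply Theorem \ref{T:FM} to the sets $c_\nu^{-1}(w|\nu)\subseteq\theta_\nu$, for $\lambda\le\nu\le\max_i\nu(G_i)$. Let the model $N$ contain $\mathcal T'$, the map $u\mapsto(s_u,\nu_u)$, and the map $\nu\mapsto\theta_\nu$ on these levels. For each such level $\nu\in N$, the ordinal $\gamma_\nu=\sup(N\cap\theta_\nu)$ has cofinality $\omega$ and satisfies $c_\nu(\gamma_\nu)=w|\nu$. Fix an increasing $\omega$-sequence cofinal in $N\cap\theta_\nu$.

We build a branch of $\mathcal T'$ whose finite initial segments lie in $N$. Suppose that $u\in N$ has been reached, and that $\nu=\nu_u$ is being selected for the $k$th time. Then $\nu\in N$. By elementarity there is $\beta\in N$ with $u\cat\beta\in\mathcal T'$ which exceeds the $k$th term of the sequence fixed for $\nu$. Continue with this $\beta$.

Let $x$ be a limit track of the resulting run which is not identically $0$, and let $\nu$ be a level that it reads. From some stage on, both $x$ and $\nu$ are active. So $\nu$ is selected infinitely often, $x$ is not eventually $0$, and $\delta_\nu(x)\ge\gamma_\nu$.

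Conversely, let $u$ lie on the branch. The tracks of $s_u$ have at most $\lambda$ distinct entries in all. The supremum of those below $\theta_\nu$ is therefore less than $\theta_\nu$, and it belongs to $N$, since $s_u$ and $\theta_\nu$ do. Hence $\delta_\nu(x)=\gamma_\nu$, and $x$ displays $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:match}]
If $\bob$ wins $\prod_iG_i$, then every $F(G_i)$ is empty and all limit words are good. This gives (M1). Lemma \ref{L:alice} gives (M2). For (M3), suppose that $\prod_iG_i$ is undetermined.

For any tuple $\bar r$ of labels, the set
\[
w(\bar r)=\{(H,r_i):i\in I,\ H\in F(G_i)\}
\]
is safe. Indeed, a family in it with distinct labels has the form $(H_j,r_{i(j)})_{j\in J}$, with $H_j\in F(G_{i(j)})$ and $j\mapsto i(j)$ injective. If $\ali$ won $\prod_jH_j$, then by monotonicity she would win $\prod_jG_{i(j)}$, and hence $\prod_iG_i$. Now Lemma \ref{L:counter} gives, against any strategy of $\ali$, a run in which all limit words are good. So she does not win $\BM X$.

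Next, choose $i$ such that $\bob$ does not win $G_i$, and a node $s$ in which the track with index $G_i$ on board $i$ is active. Apply Lemma \ref{L:counter} to any strategy of $\bob$ in the word game from $s$, with $w(\bar r)=\emptyset$ for all $\bar r$. In the resulting run this track is not eventually $0$ and displays $\emptyset$. It cannot also display a set containing $(G_i,r_i)$, since it reads the level $\nu(G_i)$. So the word on board $i$ is not good. Thus $\bob$ does not win $\BM X_s$, and therefore does not win $\BM X$.
\end{proof}

\section{The strategic universality of the Banach--Mazur game}\label{S:main}

\subsection{Ultrametric spaces}

\begin{proof}[Proof of Theorem \ref{T:ult}]
Assume (i) and fix $\lambda$. Put $\K G=L(G)\times Z(G)$, with the scheme $U_G(t)\times Z(G)$. By Proposition \ref{P:L} and Lemma \ref{L:Z}, $\K$ is a functor into $\Ult$. The embeddings are natural because each $Zf$ is surjective. We have
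\[
\textstyle\prod_i\K G_i=\prod_iL(G_i)\times\prod_iZ(G_i),
\]
and the isolated points of the first factor are dense. So this space has a dense open subspace which is a sum of copies of $\prod_iZ(G_i)$. Proposition \ref{P:match} and Lemma \ref{L:match} give (ii).

Assume (ii), and let $f_i\colon G_i\to H_i$ be a family in $\C$. Choose $\lambda$ such that both families of games are $\lambda$-admissible. The map $\prod_i\K f_i$ is a submetry, hence a continuous open surjection. Lemma \ref{L:trans}(b), together with the two strategic embeddings \eqref{E:prod}, gives the implications required in (i).

The last assertion of the theorem is Lemma \ref{L:trans}(a).
\end{proof}

\begin{remark}
The category of all surjective $\B$-morphisms is not monotone. Let $G$ and $H$ each have two runs, one won by each player. Let the runs split at $\bob$'s first move in $G$ and at $\ali$'s second move in $H$. Then $G$ maps onto $H$, while $\bob$ wins $G$ and $\ali$ wins $H$.
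\end{remark}

\subsection{Alexandrov spaces}

To accommodate all morphisms, we again give $G$ a coordinate for each of its quotients. This time the coordinates of proper quotients are made irrelevant to the outcome, by adding maximal points to them in a functorial way.

For a poset $P$ with least element $0$ and a pointed set $(D,*)$, let $P[D]$ be the set $P\times D$ with the order
\[
(p,d)\le(p',d')\iff(p,d)=(p',d'),\ \text{ or }\ d=*\text{ and }p\le p'.
\]
Its least element is $(0,*)$, and the construction is functorial in $P$ and $D$. If $D=\{*\}$, then $P[D]\cong P$. Otherwise every element of $P[D]$ lies below a maximal one.

A \emph{defect} of a surjective $\B$-morphism $q$ is a pair of distinct moments identified by $q$, or a run won by $\ali$ whose image is won by $\bob$. Let $D(q)$ consist of the defects of $q$ and a base point $*$. Then $D(q)=\{*\}$ exactly when $q$ is an isomorphism, and $D(hq)=D(q)$ for every isomorphism $h$.

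If $f$ and $p$ are $\B$-morphisms and $pf$ is surjective, define a pointed map $D(pf)\to D(p)$ as follows: apply $f$, and replace the result by $*$ if it is not a defect of $p$. These maps are compatible with composition. Indeed, under a further $\B$-morphism equal moments stay equal, and a run won by $\bob$ stays won by $\bob$.

\begin{proof}[Proof of Theorem \ref{T:pos}]
Take the posets $Z^\sharp(G)$ of Section \ref{S:winner} for the monotone category of all isomorphisms, and put
\[
Y(G)=\prod_{q\in Q(G)}Z^\sharp(G_q)[D(q)].
\]
The factor at $q$ does not change when $q$ is followed by an isomorphism $h$. So for $y\in Y(G)$ we may write $y_{hq}=y_q$.

Let $f\colon G\to H$ be any $\B$-morphism and let $p\in Q(H)$. If $pf$ is surjective, let $Yf(y)_p$ be the image of $y_{pf}$ under the map induced by $D(pf)\to D(p)$. Otherwise let it be the least element. Then $Yf$ preserves the order and the least element, and $Y$ preserves identities.

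To see that $Y(gf)=Yg\circ Yf$, consider a coordinate $p$. If $pgf$ is surjective, then so is $pg$, and the two sides agree by the compatibility noted above. If it is not, both sides give the least element. So $Y$ is a functor $\GB\to\Pos$.

For $G=(T,A)$ let $P(G)$ be the set $T\cup(\Run(T)\setminus A)$, ordered by extension. This too is a functor on $\GB$. With $2$ denoting a pointed set of two elements, put
\[
\K G=P(G)[2]\times Y(G),\qquad a_G(t)=((t,*),0)\in\K G\quad(t\in T).
\]
The points $a_G(R\res n)$ have an upper bound exactly when $R\notin A$. Hence the sets $\up a_G(t)$ form a scheme. Since $\K f(a_G(t))=a_H(f(t))$, we have
\[
\up\K f[\up a_G(t)]=\up a_H(f(t)).
\]
So the resulting embeddings are natural with respect to all $\B$-morphisms.

Finally, let $(G_i)_{i\in I}$ be $\lambda$-admissible. Products of up-sets are up-sets, so the embedding \eqref{E:prod} is defined. The coordinates of the identity quotients contribute the factor $\prod_iZ^\sharp(G_i)$ to $\prod_i\K G_i$. In each remaining coordinate every element lies below a maximal one. The tuples that are maximal in all remaining coordinates therefore form a dense open subspace, which is a sum of copies of $\prod_iZ^\sharp(G_i)$. Proposition \ref{P:match} and Lemma \ref{L:match} finish the proof.
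\end{proof}

\subsection{Arbitrary powers}

For powers of one game, taken with the supremum metric, the bound $\lambda$ can be dispensed with.

\begin{thm}\label{T:powers}
For every game $G$ there are an ultrametric space $X$ and an embedding $G\to\BM X$ which induces a strategic embedding $G^\kappa\to\BM(X^\kappa)$ for every cardinal $\kappa\ge1$.
\end{thm}
\begin{proof}
It suffices to find a space $Z$ in $\Ult$ such that $Z^\kappa$ matches $G^\kappa$ for all $\kappa$. Then $X=L(G)\times Z$ works, as in the proof of Theorem \ref{T:ult}. If $\bob$ wins $G$, let $Z$ be a point.

Suppose that $\ali$ wins some power $G^\mu$. Choose an infinite $\lambda\ge\mu$ which bounds the number of moments of $G$, and let $Z=Z(G)$, formed for the category of isomorphisms. Proposition \ref{P:match} covers all $\kappa\le\lambda$. For $\kappa>\lambda$, $\ali$ wins both $G^\kappa$ and $G^\lambda$. Every non-empty open $W\subseteq Z^\kappa$ projects continuously and openly onto an open subset of $Z^\lambda$. So she wins $\BM W$, by Lemma \ref{L:trans}(b).

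In the remaining case all powers of $G$ are undetermined. Let $\mathcal U$ be a non-principal ultrafilter on $\omega$, and put $Z=\{x\in2^\omega:x^{-1}(0)\in\mathcal U\}$. As in Section \ref{S:winner}, we may replace $\BM(Z^\kappa)$ by the game in which the players alternately append non-empty finite blocks of letters from $2^\kappa$, and $\bob$ needs every coordinate of the result to lie in $Z$. We show by the classical strategy-stealing argument that this game is undetermined.

Let $\sigma$ be a strategy of either player and let $e\in2^\kappa$. The opponent plays two runs against $\sigma$, moving in them alternately and writing only the letter $e$. Each of the opponent's blocks reaches beyond the current length of the other run. Then the sets of places filled by $\sigma$ in the two runs have finite intersection, so one of them is not in $\mathcal U$. In that run the letter $e$ occurs on a set in $\mathcal U$. The constant letter $0$ thus defeats any strategy of $\ali$, and the constant letter $1$ defeats any strategy of $\bob$.
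\end{proof}

\section{The limits of universality}\label{S:limits}

One might hope to explain the agreement of winners by translations between $G$ and a Banach--Mazur game. This is impossible for every undetermined game with moves in $\{0,1\}$, and such games exist \cite{GaSt}.

\begin{thm}\label{T:no}
Let $G$ have countably many moments, and let $\ali$ have finitely many moves at each of her turns. If $\ali$ does not win $G$ and there is a translation from $G$ to $\BM X$, then $\bob$ wins $\BM X$. Consequently, there is a space $X$ with translations in both directions between $G$ and $\BM X$ if and only if $G$ is determined.
\end{thm}
\begin{proof}
A \emph{record} $h$ is a finite sequence of completed innings $(U,a,b,V)$ of the translation. Here $U$ is $\ali$'s open set, $a$ its conversion, $b$ the reply in $G$, and $V$ the conversion of $b$. Let $V(h)$ be the last open set of $h$, or $X$ if $h$ is empty. For a non-empty open $U\subseteq V(h)$, let $a(h,U)$ be its conversion after $h$.

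Say that a non-empty open $W\subseteq V(h)$ \emph{settles $h$ with value $a$} if every non-empty open subset of $W$ contains some $U$ with $a(h,U)=a$. Every non-empty open subset of $V(h)$ contains a set which settles $h$ with some value. Otherwise we could shrink it finitely often, excluding one of $\ali$'s possible moves each time, and reach an open set with no conversion.

We describe a strategy for $\bob$, who keeps a list of tasks. He answers $\ali$'s first move by a subset which settles the empty record. Whenever he settles a record $h$, with value $a_h$ say, he adds to the list the pairs $(h,b)$ for all legal replies $b$ to $a_h$. At each later turn, faced with a move $W$, he takes one pair $(h,b)$ off the list. Since $W$ is contained in the set that settled $h$, he can choose $U\subseteq W$ with $a(h,U)=a_h$. The translation converts $b$ into some $V\subseteq U$. He plays a subset of $V$ which settles the new record $h\cat(U,a_h,b,V)$. The list is always countable and non-empty, so he can arrange that every task is treated exactly once.

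Consider a run following this strategy. The moves in $G$ of the settled records, together with their values, form a strategy for $\ali$ in $G$. It is not winning. So there is an increasing chain of settled records $h_n$, with $h_n$ of length $n$, whose run in $G$ is won by $\bob$. By the definition of a translation, $\bigcap_nV(h_n)\ne\emptyset$. The records $h_n$ with $n\ge1$ are created at later and later turns, and $V(h_n)$ is contained in $\ali$'s move at that turn. Hence $\bob$ wins the actual run.

If there is also a translation from $\BM X$ to $G$, it follows that $\bob$ wins $G$. So translations in both directions force $G$ to be determined. Conversely, two games won by the same player have translations in both directions, obtained by following that player's winning strategies. So for a determined game we may take for $X$ a point or the space of rationals.
\end{proof}

We have not been able to remove the cardinal $\lambda$ from Theorems \ref{T:pos} and \ref{T:ult} for arbitrary infinite families.

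\begin{prob}
Is there a single functor, as in either of these theorems, for which \eqref{E:prod} is strategic for every family of games?
\end{prob}

Galvin and Scheepers \cite{GS} consider two statements: that $\bob$ wins $\BM X$ whenever all box powers of $X$ are Baire, and that every Gale--Stewart game has a determined power. They show that the second implies the first. A positive answer in the setting of Theorem \ref{T:pos}, even just for powers, would give the converse implication.

\end{document}
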